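\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs,enumitem,etoolbox}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\fee}{fee}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\AtEndEnvironment{proof}{\qed}

\title{Rounding Routes and Connections Together for Uniform Cost-Distance Steiner Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A 1.63-Approximation for General Terminal Sets}
\titlerunning{A 1.63-Approximation for Uniform Cost-Distance Steiner Trees}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the Uniform Cost-Distance Steiner Tree Problem, a rooted tree is charged its length plus the weighted distances from the root to the terminals. We give a randomized polynomial-time algorithm with expected approximation factor $1.63$ for general terminal sets and $1.402$ in the spanning case. The previous factors, due to Perner, are $2.041$ and $1.698$.

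The algorithm does not start from an approximate Steiner tree. It samples rooted trees from one linear program and uses each of them both to connect terminals and to route their weight. The routes may pass through many terminals at many length scales, and we show that a suitable fractional solution can nevertheless be found in polynomial time. The analysis rests on a monotone rule for connecting terminals inside a tree, which controls the use of every single edge.
\end{abstract}

\section{Introduction}

The \textsc{Uniform Cost-Distance Steiner Tree Problem} models the trade-off between wire length and signal delay in chip design. It contains the \textsc{Steiner Tree Problem} as the case of zero weights. It remains APX-hard in the \emph{spanning case}, where all non-root vertices are terminals~\cite{BPR}.

Meyerson, Munagala, and Plotkin~\cite{MMP} derived a constant factor from shallow-light trees~\cite{KRY}. The best later algorithms compute an $\omega$-approximate Steiner tree and add shortcuts to the root. Khazraei and Held~\cite{KH} obtained the factor $1+\omega$. Foos, Held, and Spitzley~\cite{FHS} improved it to $\frac12(1+\omega+\sqrt{1+\omega^2})$. Perner~\cite{Perner} let pairs of vertices share a shortcut. This gives $1.698$ in the spanning case and, with $\omega=\ln 4+\eps$~\cite{BGRS}, the factor $2.041$ in general.

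The Steiner tree factor has just been lowered by Hajiaghayi and Hajiaghayi~\cite{HH} and, to $1.288$, by Li, Zeng, Zhang, and Zhang~\cite{LZZZ}. With $\omega=1.288$, the bound of~\cite{FHS} is about $1.96$. Perner's bound $\mathcal R_{\omega,\lambda}$ stays above $1.85$ for every $\lambda$ (take $x=0.6$, $u=1/4$, $p=1$ in its definition).

These analyses pay for the whole initial tree and then for the shortcuts. An optimal solution, in contrast, uses the same edges for both purposes. We therefore choose connections and routes together.

\subsection{Problem setting and notation}

\begin{definition}[Uniform Cost-Distance Steiner Tree Problem]
We are given a complete graph $G$ on $n$ vertices $V$ with a pseudometric $c$, a root $r$, terminals $T\subseteq V\setminus\{r\}$, and weights $w:T\to\mathbb Q_{\ge0}$. We seek a tree $A$ containing $T\cup\{r\}$ that minimizes
\[
 \cost(A)=c(A)+\sum_{t\in T}w(t)\dist_A(r,t).
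\]
\end{definition}
The second term is the \emph{delay}, and $\OPT$ is the optimum value. Let $M$ be a minimum spanning tree on $T\cup\{r\}$. Then $c(M)\le2\OPT$ for every choice of weights. We assume $c(M)>0$, since $M$ is optimal otherwise.

A \emph{tree in $G$} is a rooted tree whose \emph{nodes} are placed at vertices of $G$. Several nodes may share a vertex, and edge lengths are given by $c$. Throughout, $1/\eps\ge10$ is a fixed integer and $O(\eps)$ hides an absolute constant. We put $N=\eps^{-2}$ and $\rho=2^N$.

\subsection{Our contributions}

\begin{enumerate}[label=\textbf{\arabic*.},leftmargin=*]
\item \textbf{Main contribution: improved approximation guarantees.}
\begin{theorem}\label{thm:main}
A randomized polynomial-time algorithm computes a feasible tree $A$ with $\E[\cost(A)]\le1.63\,\OPT$. In the spanning case it achieves $\E[\cost(A)]\le1.402\,\OPT$.
\end{theorem}
We build on the Steiner tree algorithm of~\cite{LZZZ}. From it we take the separation of length scales, the use of a set-partitioning program, and the rounding by exponential clocks. The next two contributions make this approach work in the presence of delay.

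\item \textbf{A fractional solution containing long routes.}
In~\cite{LZZZ}, each scale is a separate instance with columns of constant size. A route to the root crosses many scales and cannot be cut into independent pieces. We compute a near-optimal fractional solution whose columns contain entire routes (Proposition~\ref{prop:lp}).

\item \textbf{A monotone connection rule.}
A bound on the total connection cost does not say how often a route can use edges that are bought anyway. Lemma~\ref{lem:connect} bounds the probability of buying each edge at each time, by a rule that is positively correlated with the routing. It needs neither the subset constraints of~\cite{LZZZ} nor their $1.288$ analysis.
\end{enumerate}

We describe the algorithm first and then analyze its parts. Appendix~\ref{app:num} contains the numerical calculation.

\section{Algorithmic overview}\label{sec:overview}

The algorithm has a \emph{capacity} parameter $q$. We write $\kappa=1+q/2$ and use
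\[
 (q,\alpha)=(0.44,\ 1.6298)\ \text{ in general},\qquad
 (q,\alpha)=(0.802,\ 1.401)\ \text{ in the spanning case}.
\]
We will prove the factor $\alpha+O(\eps)$.

\subsection{Packets and plans}

Call a terminal \emph{heavy} if $w(t)\ge1/\eps$. We set the weights of heavy terminals to zero and join them directly to $r$ at the very end. Until then, $w$ denotes the modified weights.

We discretize $w$ by the gate construction of~\cite{Perner}. List the terminals in depth-first order of $M$ and give them consecutive half-open intervals of lengths $w(t)$. Take a uniformly shifted grid of spacing $\eps$. For each grid point in the interval of $t$, put a \emph{packet} of weight $\eps$ at $t$.

The set $P$ of packets has size at most $nN+1$. The expected packet weight at $t$ is $w(t)$. Below each edge of $M$, the packet weight and the weight $w$ differ by at most $\eps$. Let $\OPT'$ be the optimum for terminal set $T$ and the packet weights.

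\begin{definition}[Plan]
A \emph{plan} consists of a multigraph made of copies of edges of $G$, a set $B$ of \emph{bought} copies that connects $T\cup\{r\}$, and a flow $\phi$ that sends $w(t)$ units from each $t\in T$ to $r$. With $m_e=\min\{1,|\phi_e|/q\}$, its \emph{value} is
\[
 \sum_e\bigl(|\phi_e|+m_e+\kappa(1-m_e)\one[e\in B]\bigr)c(e).
\]
\end{definition}

\subsection{Levels, tokens, and bundles}

Choose $s\in\{0,\dots,N-1\}$ uniformly and set $z_j=2^{-s}\rho^j\eps\,c(M)/n$. Let $h=O(\log n)$ be the first index with $z_h\ge c(M)$.

For $0\le j\le h$, delete from $M$ the edges longer than $z_j$. The vertices of $G$ within distance $z_j/2$ of one remaining component form a \emph{cluster}. Clusters are disjoint, because different components are more than $z_j$ apart. Together with singletons for all other vertices, they form a partition $\Pi_j$ of $V$. Each $\Pi_{j-1}$ refines $\Pi_j$. The \emph{level} of an edge is the least $j$ for which its ends lie in the same part of $\Pi_j$, or $h+1$ if there is none.

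For $1\le i\le h$, each cluster of $\Pi_{i-1}$ that does not contain $r$ receives a \emph{level-$i$ token}, placed at one of its terminals. Let $R_i$ be the set of these tokens. Exactly $|R_i|$ edges of $M$ are longer than $z_{i-1}$, so
\begin{equation}\label{eq:Z}
 Z:=\sum_{i=1}^h z_i|R_i|\le2\rho\,c(M)\le4\rho\OPT'.
\end{equation}
Packets and tokens are called \emph{items}.

A \emph{level-$i$ tree} is a tree in $G$ that holds some level-$i$ tokens, each at a node placed at the token's vertex. Its edges of level less than $i$ are \emph{free} and have fee $0$. Every other edge is declared either \emph{real}, with fee $z_{i-1}$, or \emph{dummy}, with fee $z_i$.

\begin{definition}[Bundle]
A \emph{trunk} is a tree in $G$ rooted at $r$ whose non-root leaves are at most $2N$ distinct packets. A \emph{bundle} $H$ consists of a trunk $S$ and level-$i$ trees $K_i\supseteq S$, $1\le i\le h$, with the same root. No token occurs twice, and each trunk edge is real in at most one $K_i$.

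Let $f_e$ be the packet weight below $e$. Let $E(H)$ consist of the trunk edges and the real edges, where non-trunk edges of different $K_i$ count as distinct. Let $\fee(H)$ be the sum of all fees in all $K_i$. Then
\[
 \price(H)=\sum_{e\in E(H)}(1+f_e)c(e)+\fee(H)/\eps.
\]
\end{definition}

A \emph{fractional partition} assigns weights $x_H>0$ to some bundles so that the bundles containing any given item have total weight one.

The algorithm maintains a set $Y$ of \emph{marked} items. A node of $K_i$ is \emph{safe} if it lies in a cluster of $\Pi_{i-1}$ that contains $r$ or whose token is marked. A \emph{connector} of $K_i$ is a set of edges of $K_i$ that joins each unmarked token of $K_i$ to a safe node. Let $\phi_e$ be the weight of the unmarked packets below $e$, and $m_e=\min\{1,\phi_e/q\}$. The \emph{charge} of $H$ is
\begin{equation}\label{eq:charge}
\begin{aligned}
 g_H(Y)={}&\sum_{e\in S}(\phi_e+m_e)c(e)\\
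 &+\kappa\sum_{i=1}^h\min_{F_i}\sum_{e\in F_i}
 \bigl((1-m_e)c(e)\one[e\text{ real in }K_i]+2\fee_i(e)\bigr).
\end{aligned}
\end{equation}
Here $F_i$ ranges over the connectors of $K_i$, and $\fee_i(e)$ is the fee of $e$ in $K_i$. Each minimum can be found by dynamic programming on the tree.

\begin{algorithm}[ht]
\caption{Rounding routes and connections together}\label{alg}
\DontPrintSemicolon
Remove the heavy weights, create the packets, and choose the levels\;
Compute a fractional partition $x$ by Proposition~\ref{prop:lp}, and set $Y\gets\emptyset$\;
Give each bundle $H$ an independent exponential clock of rate $x_H$\;
\ForEach{bundle $H$, in the order in which the clocks ring}{
 Send the unmarked packets of $H$ to $r$ along a fresh copy of its trunk\;
 Choose connectors attaining \eqref{eq:charge} and buy their real edges, using the same copies for trunk edges\;
 Add the items of $H$ to $Y$\;
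}
Complete the result to a plan by Lemma~\ref{lem:complete}\;
Round the plan to a tree by Lemma~\ref{lem:round}\;
Add the edge $\{r,t\}$ for each heavy $t$ and return a shortest-path tree\;
\end{algorithm}

Only the order of the clocks matters. It can be generated by repeatedly drawing a remaining bundle with probability proportional to $x_H$.

\subsection{Motivation}

\textit{Why do we use plans?}
The value of a plan is a sum over edges. An edge with little flow that is not needed for connectivity pays only the fraction $m_e$ of its length. An edge that serves both purposes does not pay its length twice.

\textit{Why do we use tokens?}
Terminals of weight zero need connectivity but no short route. We cover their tokens by small trees that reach $r$ through a dummy edge. Such a tree is large compared with $z_i$, and the missing connections can later be supplied by short edges of $M$.

\textit{Why must the connection rule be monotone?}
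Flow and the need for connectivity both disappear as items get marked. Monotonicity makes them positively correlated, so flow tends to run on bought edges.

\section{Analysis: From plans to trees}

The first lemma is a flow version of the aggregation of weight along a tree; compare~\cite{GKR}. The term $q/2$ is the same as in~\cite{FHS,Perner}.

\begin{lemma}[Flow rounding]\label{lem:round}
From a plan we can compute in polynomial time a random feasible tree whose expected cost is at most the value of the plan.
\end{lemma}
\begin{proof}
Orient the edges so that $\phi\ge0$. Let $\phi^0$ be a signed flow with the same supplies that uses only $B$. Then $(\phi-\phi^0)/q$ is a circulation. By integrality of the circulation polytope, we can sample an integral circulation $\psi$ with this expectation that rounds every coordinate up or down. The flow $\phi'=\phi^0+q\psi$ has the same supplies, and $\E[\phi']=\phi$.

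Take a shortest-path tree from $r$ in the union of $B$ and the support of $\phi'$. By path decomposition, its delay is at most $\sum_e|\phi'_e|c(e)$.

If $e\notin B$, then $\phi'_e$ is a multiple of $q$. Hence $e$ is in the support with probability $m_e$, and $\E|\phi'_e|=\phi_e$.

If $e\in B$, then $\phi'_e\in\{-a,q-a\}$ for some number $a$. We have $\E|\phi'_e|=\phi_e$ unless $0<a<q$, in which case
\[
 \E|\phi'_e|-\phi_e=\frac{2a(q-a-\phi_e)}q\le\frac{(q-\phi_e)^2}{2q}\le\frac q2(1-m_e).
\]
Finally, $1+\frac q2(1-m_e)=m_e+\kappa(1-m_e)$.
\end{proof}

\begin{lemma}[Completion]\label{lem:complete}
The result of the loop in Algorithm~\ref{alg} extends to a plan whose value is at most the sum of the charges plus $O(\eps)c(M)$.
\end{lemma}
\begin{proof}
Consider a real edge of a chosen level-$i$ connector. Join each of its ends that lies in a cluster of $\Pi_{i-1}$ to a nearest vertex of $T\cup\{r\}$. This costs at most the fee $z_{i-1}$. Let $B_0$ consist of the bought edges and these additions.

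Fix $i$, and let $d_i$ be the number of dummy edges in the chosen level-$i$ connectors. Contract the parts of $\Pi_{i-1}$, so that free edges become loops. By induction over the loop, the connectors join every cluster whose token is marked to the cluster of $r$. In the end all tokens are marked. After deleting the dummy edges, at most $2d_i$ components therefore contain a cluster but not $r$. The terminals within one component are connected by $B_0$ and edges of $M$ of length at most $z_{i-1}$.

Extend $B_0$ by Kruskal's algorithm on $M$. For $z\in[z_{i-1},z_i)$, it adds at most $2d_i$ edges longer than $z$. Integrating over $z$ bounds the added length by $nz_0+2\sum_id_iz_i$, and $nz_0\le\eps c(M)$. All additions are new copies without flow, and the fee terms in \eqref{eq:charge} pay for them up to $\kappa\eps c(M)$.

Every packet has been routed once. Route the difference between $w$ and the packet weights on fresh copies of the edges of $M$. This adds at most $\eps(1+1/q)c(M)$.
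\end{proof}

\section{Analysis: Computing the fractional partition}

\begin{proposition}[Fractional partition]\label{prop:lp}
For fixed packets, we can compute in randomized polynomial time a fractional partition with
$\E\bigl[\sum_Hx_H\price(H)\bigr]\le(1+O(\eps))\OPT'$. The expectation includes the choice of the shift $s$.
\end{proposition}

The obstacle is that a dynamic program cannot remember all tokens along a long route. We forbid repetitions only locally, by color coding~\cite{AYZ}, and remove the remaining ones afterwards by shortcuts. We use the constants
\[
 \Theta=\rho N^2/\eps,\qquad \Gamma=2N^2+8N(\Theta+1)/\eps,\qquad L=\rho\Gamma/\eps.
\]

\subsection{Definitions}

Give each token an independent uniform color from $\{1,\dots,L^2\}$.

The price of a level-$i$ tree is the length of its real edges plus its fees divided by $\eps$. If it is rooted at $r$ and repeats no token, it is a bundle with trivial trunk, called a \emph{light bundle}.

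A \emph{level-$i$ tuft} at a node $y$ is a level-$i$ tree rooted at $y$ with between $1$ and $L$ tokens. Each of them must be within distance $Nz_i$ of $y$ and in the same part of $\Pi_i$ as $y$.

The \emph{default declaration} of an edge of level $j$ makes it real at level $j$ and dummy at all levels $i<j$. Its fees over all levels then sum to at most $3z_{j-1}$, and to zero if $j=0$.

\begin{definition}[Draft]
A \emph{draft} consists of the following data.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item A trunk of height at most $2(n+|P|)$. Its root has one child and all other nodes have at most two.
\item At each node other than the root and the leaves, at most one tuft per level.
\item For each $i$, a set of trunk edges called \emph{level-$i$ seams}. After deleting them, no color occurs twice in the level-$i$ tufts of any component.
\end{enumerate}
Let $b_i$ be the number of level-$i$ seams. The price of the draft is the sum of $(1+f_e)c(e)$ over its trunk edges, their default fees divided by $\eps$, the prices of its tufts, and $\Gamma\sum_ib_iz_i$.
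\end{definition}

The \emph{columns} of our linear program are the drafts and the light bundles with at most $2L$ tokens. For tufts and light bundles we use only a cheapest tree for the given root and tokens. The program minimizes the total price of a nonnegative combination of columns that covers every item exactly once, counted with multiplicity. It is feasible, since every item has a column of its own.

\subsection{The linear program}

\begin{lemma}[Solving the program]\label{lem:solve}
An optimal solution of polynomial support can be found in polynomial time.
\end{lemma}
\begin{proof}
By the ellipsoid method~\cite{GLS}, it suffices to minimize the price of a column minus given rewards for the items it covers.

A cheapest level-$i$ tree is a Steiner tree in which free edges cost $0$ and other edges cost $\min\{c(e)+z_{i-1}/\eps,\,z_i/\eps\}$. For at most $2L$ tokens it can be computed in polynomial time~\cite{DW}. So we can enumerate all tufts and light columns.

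We build drafts bottom-up by dynamic programming. The state of a subtree records the position of its top node, its height, and its packets. For each $i$ it also records the colors in the top component with respect to the level-$i$ seams. There are $2^{L^2h}$ choices for these color sets, which is polynomial because $h=O(\log n)$. The sets of at most $2N$ packets are also polynomial in number.

A transition places a new node above one or two subtrees with disjoint packet sets. For each new edge it selects the levels at which the edge is a seam, and empties the corresponding color sets. It unites the color sets, which must be disjoint. It then adds tufts with unused colors, one level after another. The change of the objective depends only on the states and these choices.
\end{proof}

\begin{lemma}[Value of the program]\label{lem:value}
Over the choice of the shift and the colors, the expected optimum is at most $(1+O(\eps))\OPT'$.
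\end{lemma}
\begin{proof}
\emph{Step 1: Bounded branches.}
Take an optimal tree for the packet weights. Using edges of length zero, give each terminal and each packet its own leaf, give the root a single child, and make the tree binary.

While the tree has more than $2N$ packets, take a lowest node with at least $N$ packets below it. There are at most $2N$ of them. Detach its subtree and hang it from a new root at $r$. This increases no delay. As these packets weigh at least $1/\eps$, the new edge costs at most $\eps$ times their original delay.

Prune all leaves that represent neither a terminal nor a packet, and suppress non-root nodes with one child. We obtain binary \emph{branches} of total cost at most $(1+\eps)\OPT'$ and total length $C\le2\OPT'$. Put each token at the leaf of its terminal. The trunk of a branch is the union of its packet-to-root paths.

\emph{Step 2: Default fees.}
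For a non-root node $y$, let $\eta(y)$ be the distance to a nearest leaf below it. Put $\eta=0$ at the roots. From each node with two children, go once to the right and then always to the left. These paths are edge-disjoint, so $\sum_y\eta(y)\le C$.

For an edge $e=yy'$, put $\lambda(e)=c(e)+2\eta(y)+2\eta(y')$. Then $\sum_e\lambda(e)\le7C$. If $z_j\ge\lambda(e)$, both ends of $e$ lie in one cluster of $\Pi_j$. Hence the default fees of $e$ are at most three times the largest threshold below $\lambda(e)$, and zero if there is none.

For different shifts, these thresholds are distinct terms of a geometric sequence of ratio two. Their average is thus at most $2\lambda(e)/N$. The expected default fees of all edges are at most $42C/N$.

\emph{Step 3: Tufts and light bundles.}
Treat each level $i$ separately, with default declarations. To \emph{cut} a non-trunk edge means to replace it by an edge from its lower end to a new root at $r$, declared dummy unless it is free. We make three kinds of cuts.
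\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Cut all non-trunk edges of level greater than $i$. They were dummy, so the fees do not increase.
\item Measure depth from the trunk, and let $\ell_i$ be the length of the part of the branches at depths in $[Nz_i/2,Nz_i]$. Some depth in this range is crossed by at most $2\ell_i/(Nz_i)$ edges. Cut them. Since $\sum_i\ell_i\le C$, the new fees total at most $2C/N$.
\item Repeatedly cut above a lowest non-trunk node that still has at least $L$ level-$i$ tokens below it, and set the piece aside. It has at most $2L$ tokens. The new fees total at most $Z/L$.
\end{enumerate}
Discard pieces without tokens. Each remaining piece is a light bundle or a tuft at a trunk node. The length of a non-trunk edge is paid only at its own level.

\emph{Step 4: Seams and colors.}
For each $i$, repeatedly put a seam above a lowest trunk node whose remaining subtree carries at least $L$ level-$i$ tokens. This creates at most $|R_i|/L$ seams, and every component carries at most $3L$ tokens.

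A token shares its color with another token of its component with probability at most $3/L$. Remove each such token from its tuft and cover it by a light bundle of price at most $z_i/\eps$. The branches with packets now give drafts, and every item is covered once. The expected price is at most
\[
 (1+\eps)\OPT'+\frac1\eps\Bigl(\frac{44C}N+\frac{4Z}L\Bigr)+\frac{\Gamma Z}L .
\]
By \eqref{eq:Z} and $\Gamma\ge1/\eps$, this is $(1+O(\eps))\OPT'$.
\end{proof}

\subsection{Removing repeated tokens}

\begin{lemma}[From drafts to bundles]\label{lem:clean}
Consider a draft with $t_i$ tufts at level $i$. In polynomial time it can be replaced by bundles that together cover the same items with the same multiplicities. Their total price exceeds the price of the draft by at most $(2\eps/\rho)\sum_it_iz_i$.
\end{lemma}
\begin{proof}
Order the trunk nodes by their distance from the root in the draft, breaking ties so that parents precede children. Denote this order by $\prec$. We will replace the parents of some nodes $a$ by nodes $b\prec a$, and call the new edges \emph{shortcuts}. The result is always a tree on the same nodes. A root distance grows by at most the total length of the shortcuts.

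The \emph{current trunk} is the union of the packet-to-root paths in this tree. Its \emph{segments} are its maximal paths without interior branching nodes. There are at most $4N$ segments. We process the levels $i=h,h-1,\dots,1$.

\emph{Step 1: Shortcuts at level $i$.}
Call an edge \emph{special} if it is a level-$i$ seam or a shortcut. Two nodes of the current trunk \emph{conflict} if their level-$i$ tufts share a token. The path between them then contains a special edge. They are at distance at most $2Nz_i$ in $G$ and lie in the same part of $\Pi_i$. Consider the potential
\[
 \#\{\text{level-$i$ tufts on the current trunk}\}
 +\Theta\cdot\#\{\text{special edges of the current trunk}\}.
\]
As long as it decreases the potential, take conflicting nodes $b\prec a$ and make $b$ the parent of $a$. The potential is a polynomially bounded integer, and no node ever enters the trunk. Afterwards, give each node off the trunk the parent that it had before level $i$ was processed.

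Define $u_{h+1}=0$ and $u_i=2u_{i+1}+b_i+t_i/\Theta$. Suppose that there were at most $u_{i+1}$ shortcuts before level $i$. By the potential, the trunk now has at most $u_{i+1}+b_i+t_i/\Theta$ special edges. These include all new shortcuts, so there are at most $u_i$ shortcuts in total. Since $\rho\ge4$,
\begin{equation}\label{eq:u}
 \sum_iu_iz_i\le2\sum_i(b_i+t_i/\Theta)z_i.
\end{equation}

\emph{Step 2: Remaining conflicts.}
Let $b\prec a$ still conflict. Follow the trunk upward from $a$ to the first further node $y$ that is $b$ or the top of a segment. Making $b$ the parent of $a$ would remove the edges and interior nodes of this path from the trunk, and add one special edge. As the potential would not decrease, the interior carries at most $\Theta$ level-$i$ tufts. If $y=b$, the path contains a special edge, so the interior carries none.

Thus $a$ carries one of the first $\Theta+1$ level-$i$ tufts below the top of a segment, or the first one below a special edge within a segment. There are at most $4N(\Theta+1)+u_i$ such nodes $a$. Detach the tuft of each conflicting $a$ and make it a light bundle by an edge to $r$ of fee at most $z_i$. No conflicts remain. Let $V_i$ be the node set of the current trunk.

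\emph{Step 3: Nodes off the trunk.}
Each maximal subtree off the trunk has a leaf that is not a packet. This leaf lost an original child to a shortcut. So there are at most $u_i$ such subtrees. Deleting their special edges leaves at most $3u_i$ pieces, none of which repeats a level-$i$ token. Each piece becomes a light bundle, with its level-$i$ tufts, default declarations, and an edge to $r$ of fee at most $z_i$. This step does not change the tree used for the lower levels.

\emph{Step 4: The main bundle and the price.}
After level $1$, let $S$ be the current trunk. Let $K_i$ be the final tree restricted to $V_i$, together with the level-$i$ tufts still attached there. It is a tree containing $S$, since levels below $i$ change parents only within $V_i$. Original edges keep their default declarations. A shortcut made at level $i$ is free at all higher levels, and we declare it dummy wherever it is not free. This defines a bundle.

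At each level, an original edge occurs in at most one of the new trees. Its length is paid at most once and its fees do not increase. A shortcut made at level $i$ adds at most $2Nz_i(1+2N\eps)+2z_i/\eps$ for its length, delay, and fees. Each light bundle adds at most $z_i/\eps$.

Conflicts occur only up to the highest level $i^*$ that has a seam, and $\sum_{i\le i^*}z_i\le2\sum_ib_iz_i$. Since $2N(1+2N\eps)+6/\eps\le N^2$, all additions total at most
\[
 N^2\sum_iu_iz_i+\frac{8N(\Theta+1)}\eps\sum_ib_iz_i
 \overset{\eqref{eq:u}}\le\Gamma\sum_ib_iz_i+\frac{2\eps}\rho\sum_it_iz_i.
\]
The first term on the right is already part of the price of the draft.
\end{proof}

\begin{proof}[of Proposition~\ref{prop:lp}]
Solve the program and apply Lemma~\ref{lem:clean} to each draft in the support. The resulting bundles inherit its weight and form, with the light columns, a fractional partition. Every tuft contains a token, so the weighted sum of the numbers $t_i$ is at most $|R_i|$. The price increases by at most $2\eps Z/\rho\le8\eps\OPT'$. Now apply Lemma~\ref{lem:value}.
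\end{proof}

\section{Analysis: Monotone connectors}

Fix a fractional partition. Let $Y_t$ be the set of items marked by time $t$, and write $p=e^{-t}$. Every item is unmarked with probability $p$. Two items $a,b$ are both unmarked with probability $p^{\mu(a,b)}$, where $\mu(a,b)$ is the weight of the bundles containing at least one of them.

The set $Y_t$ is determined by the independent events that the individual clocks have rung. Call an event or a random variable \emph{decreasing} if additional rings can only make it false or smaller. By the Harris inequality~\cite{Harris}, decreasing variables $X,X'$ satisfy $\E[XX']\ge\E[X]\E[X']$. We also use auxiliary random choices, called \emph{coins}, which are independent of the clocks.

For $k\ge0$, put $\theta(k)=0.18\min\{k,2\}$. Define three \emph{profiles} by $\sigma^{\rm mer}(p)=2p-p^{1.46}$ and the following table.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
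\toprule
 &0<p\le\frac14&\frac14<p\le\frac6{13}&\frac6{13}<p\le1\\
\midrule
\sigma^{\rm leaf}_k(p)&p+(1-\theta(k))\,p\,(1-p/2)&2p/(1+p)&p\\[2pt]
\sigma^{\rm in}_k(p)&(1+0.18k)\,p&2p/(1+p)&1\\
\bottomrule
\end{array}
\]

\begin{lemma}[Monotone connectors]\label{lem:connect}
Let $K$ be a level-$i$ tree of a bundle, and put $k_e=f_e/q$. For every $t$ there is a connector $F_t$ of $K$ for $Y_t$, depending on coins, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For fixed coins, each event $\{e\in F_t\}$ is decreasing.
\item We have $\Pr[e\in F_t]\le\sigma_e(p)$, where $\sigma_e$ is a convex combination of $\sigma^{\rm mer}$, $\sigma^{\rm leaf}_{k_e}$, and $\sigma^{\rm in}_{k_e}$ with coefficients independent of $t$.
\end{enumerate}
In the spanning case we can instead achieve $\sigma_e(p)=p$.
\end{lemma}

The use of root paths at early times comes from~\cite{LZZZ}. The middle range uses the random witness tree of~\cite{BGRS}.

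\begin{proof}
In the spanning case, every node lies in a cluster and is unsafe with probability at most $p$. Take the parent edges of all unsafe nodes.

In general, use auxiliary edges to give each token its own leaf, to give the root a single child, and to make $K$ binary. Define $k_e$ on new edges by the packets below them. Then delete the subtrees without tokens. Call a maximal path without interior branching nodes a \emph{link}. We regard $K$ as a binary tree whose edges are links. The link of a node is the link above it.

\emph{Step 1: Merge correlated leaves.}
While two sibling leaves carry tokens $a,b$ with $\mu(a,b)\le1.46$, choose a \emph{winner} among them by a fair coin. The path between the two tokens is put into $F_t$ whenever the loser is unmarked. Their parent becomes a leaf carrying the winner, and its link is extended down to that token.

It remains to connect the leaves of the resulting tree, in which sibling leaves satisfy $\mu(a,b)>1.46$. Condition on this tree in Steps 2--4. For a leaf $v$, let $k(v)$ be the value $k_e$ on the top edge of its link. We show that this link is used with probability at most $\sigma^{\rm leaf}_{k(v)}(p)$, and always when $v$ is unmarked. We also show that an edge $e$ of an inner link is used with probability at most $\sigma^{\rm in}_{k_e}(p)$.

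\emph{Step 2: Demands and requests.}
Coins may declare some leaves \emph{diverted}. For an unmarked diverted leaf, we use its entire path to the root.

Every non-root node $y$ gets a \emph{demand} event $D_y$ and a \emph{request} event $Q_y$. We use its link if $D_y\cup Q_y$ occurs. At a leaf, $D_y$ says that the leaf is unmarked and not diverted. At the child of the root, $Q_y=\emptyset$. At an inner node $y$, coins name one child $a$ the \emph{leader} and the other child $b$ the \emph{follower}, and select one of two modes:
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{plain:}&D_y=D_a,&Q_a=Q_y\cup D_b,&Q_b=\emptyset;\\
\text{mutual:}&D_y=D_a\cap D_b,&Q_a=Q_y\cup D_b,&Q_b=D_a.
\end{array}
\]
For fixed coins, all these events are decreasing. The event $Q_y$ does not depend on coins at or below $y$.

To see that we obtain a connector, call a node \emph{good} if the used links join it to a safe node. First, if $Q_y$ occurs and $D_y$ does not, then $y$ is good. At a leaf, the token is marked or diverted. At an inner node, $Q_a$ occurs, and we apply induction to $a$ if $D_a$ fails. Otherwise the mode is mutual, $D_b$ fails, and $Q_b$ occurs, so we apply induction to $b$.

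Second, if $D_y$ occurs, then $y$ is good. We argue from the top down. The link of $y$ is used, which suffices if its parent is the root or has a demand. Otherwise the sibling of $y$ has a request and no demand. Its link is used, and it is good by the first claim.

\emph{Step 3: The ranges $p>1/4$.}
For $p>6/13$, simply use all inner links and the links of the unmarked leaves.

For $1/4<p\le6/13$, apply Step 2 with no diversions, the plain mode, and independent uniform leaders. For fixed coins, a link is used exactly when one of $1+J$ leaves is unmarked. Here $J$ counts consecutive leaders on the way up, so $\Pr[J\ge j]\le2^{-j}$. By the Harris inequality, the link is unused with probability at least
\[
 \sum_{j\ge0}2^{-j-1}(1-p)^{j+1}=1-\frac{2p}{1+p}.
\]

\emph{Step 4: The range $p\le1/4$.}
Put $d=1-\sqrt{1-p}$. Then
\[
 p-d=d(1-d),\qquad p^{1.46}\le p/2+p^2/8\le d\le0.54\,p.
\]
For the first inequality, note that $p^{0.46}-p/8$ is increasing and is less than $1/2$ at $p=1/4$.

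Divert each leaf $v$ independently with probability $\theta(k(v))\le0.36$. Write $d_y=\Pr[D_y]$, so that $d\le d_v\le p$ at the leaves. We choose independent coins at the inner nodes such that
\begin{equation}\label{eq:inv}
 d_y=d\ \text{ at inner nodes},\qquad
 \Pr[Q_y\setminus D_y]\le d_y(1-d)\ \text{ at all non-root nodes}.
\end{equation}
The distributions are defined from the bottom up, and the second condition then follows from the top down.

Let $y$ have children $a,b$, and put $\zeta=\Pr[D_a\cap D_b]$. The two subtrees have independent coins, so the Harris inequality gives $\zeta\ge d_ad_b$. Also $\zeta\le d$. This is clear if a child is an inner node, and otherwise $\zeta\le p^{1.46}\le d$.

If $a$ is the leader, choose the mutual mode with a probability $\pi\in[0,1]$ such that $\pi(d_a-\zeta)=d_a-d$. This gives $d_y=d$. Suppose that \eqref{eq:inv} holds at $y$. The event $Q_y\setminus(D_a\cup D_b)$ is independent of the coins at $y$ and has probability at most $d(1-d)$. Conditional on $a$ being the leader, we therefore have
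\begin{align*}
 \Pr[Q_a\setminus D_a]&\le d_b-\zeta+d(1-d),\\
 \Pr[Q_b\setminus D_b]&=d_a-d.
\end{align*}
The follower meets its limit in \eqref{eq:inv}, because $d_a-d\le p-d\le d_b(1-d)$. The two right-hand sides sum to
\[
 d_a+d_b-\zeta-d^2\le(d_a+d_b)(1-d),
\]
where we used $\zeta\ge d_ad_b$ and $(d_a-d)(d_b-d)\ge0$. The same statements hold with $a$ and $b$ exchanged.

If the bound for $a$ as leader meets its limit, always let $a$ lead. Otherwise, randomize the leader so that the averaged bound for $a$ equals its limit. By the bound on the sum, $b$ meets its limit as well. This proves \eqref{eq:inv}.

The link of a leaf $v$ is now used with probability at most $p+d_v(1-d)\le\sigma^{\rm leaf}_{k(v)}(p)$. An edge $e$ of an inner link is used for a demand or request with probability at most $d+d(1-d)=p$. The leaves $v$ below $e$ account for disjoint sets of packets below $e$, so $\sum_vk(v)\le k_e$. Diverted leaves thus add at most $0.18k_ep$.

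\emph{Step 5: Account for the merges.}
Links that never become leaf links in Step 1 lie on no path added there. Consider a link at the moment it first is a leaf link, with token $v$. From then on, $v$ wins some number of merges and then either loses or survives.

Each win against a token $b$ adds at most $\Pr[b\text{ unmarked},\,v\text{ marked}]\le p-p^{1.46}$ to the probability of using the link. Apart from this, an edge $e$ of the link is used with probability $p$ if $v$ loses. If $v$ survives, the probability is at most $\sigma^{\rm leaf}_{k(v)}(p)\le\sigma^{\rm leaf}_{k_e}(p)$.

The coins are fair, so the expected number of wins equals the probability $\beta$ of a loss. The total is therefore at most $\beta\sigma^{\rm mer}(p)+(1-\beta)\sigma^{\rm leaf}_{k_e}(p)$. Step 1 does not depend on $t$, so averaging over its coins proves~(ii).
\end{proof}

\section{Analysis: Final approximation guarantees}

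The remaining inequality concerns a single edge. It is proved in Appendix~\ref{app:num}.

\begin{lemma}[Cost of one edge]\label{lem:edge}
Let $k\ge0$, and let $\bar m:(0,1]\to[0,1]$ be nondecreasing with $p\min\{1,k\}\le\bar m(p)\le kp$. Let $\sigma$ be $\sigma^{\rm mer}$, $\sigma^{\rm leaf}_k$, or $\sigma^{\rm in}_k$ for the general parameters, or $\sigma(p)=p$ for the spanning parameters. Then
\[
 I(\sigma):=\int_0^1\bigl(\bar m(p)+\kappa(1-\bar m(p))\sigma(p)\bigr)\frac{dp}p\le\alpha+(\alpha-1)qk.
\]
\end{lemma}

\begin{proposition}[Expected charge]\label{prop:charge}
The expected charge of a bundle $H$ is at most $\alpha x_H\price(H)$.
\end{proposition}
\begin{proof}
Let $Y_t^{-}$ be the set marked by the other bundles by time $t$. With probability $e^{-x_Ht}$, independently of $Y_t^-$, the clock of $H$ has not rung and $Y_t=Y_t^-$. As in~\cite{LZZZ}, the expected charge is therefore
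\[
 \int_0^\infty x_He^{-x_Ht}\,\E[g_H(Y_t^-)]\,dt\le x_H\int_0^\infty\E[g_H(Y_t)]\,dt.
\]
Bound the minima in \eqref{eq:charge} by the connectors of Lemma~\ref{lem:connect}, and substitute $p=e^{-t}$.

Consider $e\in E(H)$. We have $\E[\phi_e]=f_ep$, so the flow term integrates to $f_e$. The function $\bar m(p)=\E[m_e]$ satisfies the assumptions of Lemma~\ref{lem:edge} with $k=k_e$, because $\min\{1,\phi_e/q\}$ is concave on $0\le\phi_e\le f_e$.

Suppose that $e$ is real at some level. Since $m_e$ is decreasing, the Harris inequality, applied for fixed coins, gives
\[
 \E\bigl[(1-m_e)\one[e\in F_t]\bigr]\le(1-\bar m(p))\,\sigma_e(p).
\]
The integral $I$ is affine in $\sigma$. Hence $e$ contributes at most
\[
 \bigl(f_e+I(\sigma_e)\bigr)c(e)\le\alpha(1+f_e)c(e).
\]
A trunk edge that is real at no level satisfies the same bound, as it lacks a nonnegative term.

Each fee is multiplied by at most $2\kappa\int_0^1\sigma_e(p)\,dp/p$. In the spanning case this is $2\kappa<3$. In general it is at most $2.44(1.34+0.045k_e)$, and $k_e\le2N\eps/q<5/\eps$. Both bounds are at most $1/\eps$.
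\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $D_{\rm heavy}=\sum_{t\text{ heavy}}w(t)c(r,t)$, with the original weights. The packets preserve the other weights in expectation. Evaluating a fixed optimal tree thus gives $\E[\OPT']\le\OPT-D_{\rm heavy}$.

By Propositions~\ref{prop:lp} and~\ref{prop:charge} and Lemmas~\ref{lem:round} and~\ref{lem:complete}, the rounded plan has expected cost at most $(\alpha+O(\eps))\E[\OPT']$. The direct edges and the delay of the heavy terminals add at most $(1+\eps)D_{\rm heavy}$. Hence
\[
 \E[\cost(A)]\le(\alpha+O(\eps))\OPT.
\]
A sufficiently small constant $\eps$ gives the factors $1.63$ and $1.402$. For fixed $\eps$, every step takes polynomial time.
\end{proof}

\section{Conclusion}

Choosing routes and connections from the same fractional solution gives the factor $1.63$ for general terminal sets and $1.402$ for spanning instances. The algorithm is randomized, and the exponent of its running time is very large.

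The natural goal is to match the factor known for Steiner Tree, currently $1.288$. We have not reached it. In our analysis, bought edges without flow pay a surcharge $q/2$, while edges with flow $f>q$ lose a term of order $\ln(f/q)$. No choice of $q$ removes both losses. It remains open whether delay makes the problem harder to approximate than Steiner Tree.

\appendix
\section{Bounding the cost of one edge}\label{app:num}

We prove Lemma~\ref{lem:edge}. For $0<z\le1$, put
\[
 U(z)=\int_0^z\frac{\sigma(p)}p\,dp,\qquad W(z)=\int_0^z\sigma(p)\,dp.
\]
With $\gamma=1-\kappa\sigma$, we have $I(\sigma)=\kappa U(1)+\int_0^1\bar m\gamma\,dp/p$.

Suppose that, for some $p^*\ge z$, we have $\gamma\ge0$ below $p^*$ and $\gamma\le0$ above it. On $(0,z]$ we use $\bar m\le kp$. Monotonicity of $\bar m$ gives
\[
 \int_z^1\bar m\gamma\,\frac{dp}p\le\bar m(p^*)\int_z^1\gamma\,\frac{dp}p
 \le\max\Bigl\{0,\int_z^1\gamma\,\frac{dp}p\Bigr\}.
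\]
Therefore
\begin{equation}\label{eq:cert}
 I(\sigma)\le\kappa U(z)+k\bigl(z-\kappa W(z)\bigr)
 +\max\bigl\{\ln(1/z),\ \kappa(U(1)-U(z))\bigr\}.
\end{equation}
If $k\le1$, then $\bar m(p)=kp$, and \eqref{eq:cert} holds with equality for $z=1$ without a sign condition.

The sign condition holds with $p^*=1/\kappa$ for the leaf and spanning profiles, and with $p^*=6/13$ for $\sigma^{\rm in}_0$. For the increasing function $\sigma^{\rm mer}$ it holds with some $p^*>1/2$.

Put $\ell=2\ln(76/65)=0.312692\ldots$ and $\theta=\theta(k)$. For the leaf profile and $z\ge6/13$,
\begin{align*}
 U(z)&=z+\ell-\tfrac{11}{52}+\tfrac{15}{64}(1-\theta),\\
 W(z)&=\tfrac{z^2}2-\tfrac{18}{169}+\tfrac1{32}+\tfrac{11}{26}-\ell+\tfrac{11}{384}(1-\theta).
\end{align*}
For the merged profile, $U(z)=2z-z^{1.46}/1.46$ and $W(z)=z^2-z^{2.46}/2.46$. For the spanning profile, $U(z)=z$ and $W(z)=z^2/2$.

For $\sigma^{\rm in}_0$ and $1/4\le z\le6/13$,
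\[
 U(z)=\tfrac14+2\ln\tfrac{4(1+z)}5,\qquad
 W(z)=\tfrac1{32}+2z-\tfrac12-2\ln\tfrac{4(1+z)}5.
\]
Moreover, $U(1)=\frac14+\ell+\ln\frac{13}6=1.33588\ldots$ and $W(1)=\frac1{32}+\frac{25}{26}-\ell$. We add the diverted leaves separately:
\[
 I(\sigma^{\rm in}_k)-I(\sigma^{\rm in}_0)=0.18\,\kappa k\int_0^{1/4}(1-\bar m)\,dp.
\]
This is always at most $0.0549k$. For $k\ge1$ it is at most $0.04804k$, since then $\bar m(p)\ge p$.

Substitution into \eqref{eq:cert} gives the following bounds, with coefficients rounded up.
\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{llll}
\toprule
Profile&Range&$z$&Upper bound on $I$\\
\midrule
$\sigma^{\rm mer}$&$k\ge0$&$0.465$&$1.6272+0.2767k$\\
$\sigma^{\rm in}_k$&$k\le1$&$1$&$1.6298+0.2252k$\\
$\sigma^{\rm in}_k$&$k\ge1$&$0.284$&$1.6298+0.2765k$\\
$\sigma^{\rm leaf}_k$&$k\le1$&$1$&$1.6294+0.2608k+0.0063k^2$\\
$\sigma^{\rm leaf}_k$&$1\le k\le2$&$0.64$&$1.6365+0.2609k+0.0063k^2$\\
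$\sigma^{\rm leaf}_k$&$k\ge2$&$0.48$&$1.6260+0.2743k$\\
\midrule
spanning&$k\ge0$&$0.4883$&$1.4010+0.3213k$\\
\bottomrule
\end{tabular}
\end{center}
The required bound is $1.6298+0.277112k$ in the first six rows and $1.401+0.321602k$ in the last. The linear rows satisfy it coefficient by coefficient. The two quadratic rows are convex and satisfy it at both ends of their ranges. This proves Lemma~\ref{lem:edge}.\qed

\end{document}
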